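\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{algorithm}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\OPT}{\mathsf{opt}}
\newcommand{\svrp}{\ensuremath{\mathsf{StochVRP}}\xspace}
\newcommand{\tours}{\mathsf{Tours}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\hx}{\widehat{x}}
\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{A Short Proof for Stochastic Vehicle Routing with Recourse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In two-stage stochastic vehicle routing (\svrp), a fixed route is chosen from samples of the
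demand. Whatever it fails to deliver is served later by a recourse route, which costs $\lambda$
times as much per unit of length. G{\o}rtz, Nagarajan and Saket obtained an
$O(\log^2 n\cdot\log(n\lambda))$-approximation for arbitrary distributions, by way of set cover and
a variant of submodular orienteering.

We give a short direct proof of their theorem, which also improves the ratio to
$O(\log n\cdot\log(n\lambda))$. A linear program chooses edge capacities on a tree, and a random
coloring turns these capacities into tours without looking at the demands.
\end{abstract}

\section{Introduction}
A supplier sends a vehicle along the same route every day, although the orders of its customers
change from day to day. Once the orders are in, the supplier decides which of them the regular route
will carry, and pays a premium for an additional route that carries the rest. A long regular route
is wasted on most days, while a short one makes the premium frequent. G{\o}rtz, Nagarajan and
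Saket~\cite{GNS12} formalized this trade-off as follows.

\head{Vehicle Routing Problem (VRP).} The input is a metric $(V,d)$ on $n\ge2$ points, a depot
$r\in V$, a vehicle capacity $Q$, and a demand $q_v\le Q$ for each \emph{customer}
$v\in V\setminus\{r\}$. An \emph{$r$-tour} is a closed walk that starts and ends at $r$. It can
\emph{serve} any set of customers that it visits and whose total demand is at most $Q$. A demand may
not be divided between $r$-tours. One seeks $r$-tours of least total length that serve all customers
with positive demand.

\head{Two-stage Stochastic VRP (\svrp).} Now the demand vector $q$, with entries in
$\{0,\ldots,Q\}$, comes from an arbitrary distribution $\D$ that is accessible only through
independent samples. The input also contains a number $\lambda\ge1$.
\begin{itemize}
\item Before $q$ is known, one commits to a \emph{fixed tour} $\tau$. This is a collection of
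$r$-tours, which may overlap or repeat.
\item After $q$ is revealed, one decides whom each $r$-tour of $\tau$ serves. The remaining demands
are served by a further collection $\sigma(q)$ of $r$-tours, the \emph{recourse tour}.
\end{itemize}
A solution costs $d(\tau)+\lambda\cdot\Ex_{q\gets\D}[d(\sigma(q))]$, where $d(\cdot)$ denotes total
length, and $\OPT$ is the least possible cost. An algorithm has to output $\tau$ and carry out the
second stage for any given $q$. As in~\cite{GNS12}, its running time may be polynomial in the input
size and $\lambda$.

\head{Results, Techniques and Outline.} We prove the following.

\begin{theorem}\label{thm:main}
There is a randomized algorithm for \svrp under arbitrary distributions whose expected cost is
$O(\log n\cdot\log(n\lambda))\cdot\OPT$.
\end{theorem}

This implies the main theorem of~\cite[Theorem~1.1]{GNS12}, where the ratio is
$O(\log^2n\cdot\log(n\lambda))$. By Markov's inequality, that ratio is also attained with
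probability $1-O(1/\log n)$.

The proof in~\cite{GNS12} selects $r$-tours one at a time by the greedy algorithm for set cover.
Each step calls for two orienteering problems, and the harder one is solved by randomized LP rounding
followed by derandomization. Passing from samples to $\D$ requires a bound on the number of $r$-tours
and a contraction of the metric. The second stage requires a separate algorithm, for VRP with
outliers.

The idea here is to avoid optimizing over tours at all. After embedding the metric into a tree, we
decide only \emph{how many} vehicles may cross each edge. For a list of scenarios this is a small
linear program (Section~\ref{sec:lp}), and one application of Hoeffding's inequality extends it to
black-box distributions (Section~\ref{sec:general}). The main step (Section~\ref{sec:tours}) converts
capacities into tours. It colors the customers at random so that, for any demand that respects the
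capacities, the color class of each customer has expected load $O(\log n)\cdot Q$. The classes of
$O(\log(n\lambda))$ such colorings form the fixed tour, and the same procedure yields the recourse
tour. The only outside tools are the tree embedding of~\cite{FRT04}, linear programming, Hoeffding's
inequality and Hall's theorem.

\head{Related Work.} We know of no proof of the bound of~\cite{GNS12} other than the original one.
That paper also rules out a constant ratio under the Unique Games Conjecture, and gives a better
ratio for independent demands; these results are not revisited here. Constant ratios are known in a
different model, where demands are independent and the vehicle returns to the depot to
refill~\cite{GNR12,ZX26}. Recent algorithms for submodular orienteering achieve a logarithmic ratio
in quasi-polynomial time~\cite{RZ26} and a subpolynomial ratio in polynomial time~\cite{R26}. The
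present proof does not involve that problem.

Several ingredients below are borrowed. Counting the vehicles that must cross each edge is the
classical lower bound for VRP on trees; see~\cite{LLM91}. Dividing the demands between the two stages
by rounding an LP at $\frac12$ follows Shmoys and Swamy~\cite{SS06} and the outlier algorithm
of~\cite[Section~3.2]{GNS12}. The sampling argument adapts that of Charikar, Chekuri and
P\'al~\cite{CCP05}, including their device of comparing with the empty first stage. The origins of the
rounding step are discussed in Section~\ref{sec:tours}.

\section{Choosing Capacities for Polynomial Scenarios}\label{sec:lp}
This section relaxes \svrp to a problem of buying capacities on a tree, and solves the relaxation for
an explicit list of scenarios. From now on demands are divided by $Q$, so that the vehicle has
capacity $1$ and $q_v\in[0,1]$. We write $q(A)=\sum_{v\in A}q_v$.

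\begin{theorem}[\cite{FRT04}]\label{thm:frt}
Given an $n$-point metric $(V,d)$, one can sample in polynomial time a tree $T$ with non-negative
edge lengths and leaf set $V$, whose path metric $d_T$ satisfies the following for all $u,v\in V$:
$d_T(u,v)\ge d(u,v)$ always, and $\Ex[d_T(u,v)]\le O(\log n)\cdot d(u,v)$.
\end{theorem}

Take such a tree, with edge set $E$ and lengths $\ell_e$. After suppressing nodes of degree two we
have $|E|\le 2n$. Root $T$ at the leaf $r$, and let $V_e$ be the set of customers below edge $e$. For
$x\in\mathbb{R}_+^E$ put $\ell(x)=\sum_e\ell_ex_e$. Vectors are compared coordinatewise.

\head{LP relaxation.} For a demand vector $q$, let $S_q$ be the set of customers with $q_v>0$. A
\emph{split} of $q$ is a partition $(A,B)$ of $S_q$, where $A$ is intended for the fixed tour and $B$
for the recourse tour. The \emph{need} of a set $A\subseteq S_q$ is the vector
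\[
N_q(A)\;:=\;\big(\lceil q(A\cap V_e)\rceil\big)_{e\in E},
\qquad\text{which lies in}\qquad X:=\{0,1,\ldots,n\}^E .
\]
Given capacities $x\in\mathbb{R}_+^E$, we would like a split with $N_q(A)\le x$ that minimizes
$\ell(N_q(B))$. In the following relaxation, $z_v\in[0,1]$ indicates whether $v\in S_q$ belongs to
$A$, and $y\in\mathbb{R}_+^E$ stands for $N_q(B)$.
\[
\begin{array}{rlll}
H(x,q)\;:=\;\min & \ell(y)\\[4pt]
\text{s.t.} & \displaystyle\sum_{v\in S_q\cap V_e}q_vz_v\le x_e,\quad
 & \displaystyle\sum_{v\in S_q\cap V_e}q_v(1-z_v)\le y_e\quad & \forall e\in E,\\[16pt]
 & z_v\le x_e, & 1-z_v\le y_e & \forall e\in E,\ v\in S_q\cap V_e .
\end{array}
\]
This LP is always feasible, since one can take $z=0$.

\begin{lemma}\label{lem:lp}
For every $x\in\mathbb{R}_+^E$ and every demand vector $q$:
\begin{enumerate}
\item[(a)] If a split $(A,B)$ has $N_q(A)\le x$, then $H(x,q)\le\ell(N_q(B))$.
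\item[(b)] A split with $N_q(A)\le4x$ and $\ell(N_q(B))\le4H(x,q)$ can be found in deterministic
polynomial time.
\item[(c)] $0\le H(0,q)-H(x,q)\le\ell(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $z$ be the indicator vector of $A$, and let $y=N_q(B)$. This is feasible.

(b) Take an optimal $(y,z)$, and set $A=\{v\in S_q:z_v\ge\frac12\}$ and $B=S_q\setminus A$. If $A$
misses $V_e$, its need on $e$ is zero. Otherwise the constraints give $1\le2x_e$ and
$q(A\cap V_e)\le2x_e$, so $\lceil q(A\cap V_e)\rceil\le4x_e$. The same argument with $1-z$ in place
of $z$ gives $N_q(B)\le4y$.

(c) A solution that is feasible for capacities $0$ is feasible for $x$. Conversely, if $(y,z)$ is
feasible for $x$, then adding the two constraints in each row shows that $(x+y,0)$ is feasible for
capacities $0$.
\end{proof}

The relaxed two-stage objective is
\[
F(x)\;:=\;\ell(x)+\lambda\cdot\Ex_{q\gets\D}[H(x,q)] .
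\]

\begin{lemma}\label{lem:relax}
There is a vector $x^*\in\mathbb{R}_+^E$, depending only on $T$ and the instance, such that
$\Ex_T[F(x^*)]\le O(\log n)\cdot\OPT$.
\end{lemma}
\begin{proof}
Fix an optimal solution $(\tau^*,\sigma^*)$, and let $x^*_e$ be the number of $r$-tours of $\tau^*$
that visit $V_e$. Each of them crosses $e$ when traced in $T$, so $\ell(x^*)\le d_T(\tau^*)$. Given
$q$, let $(A,B)$ be the split used by this solution. An $r$-tour carries at most one unit of demand,
so $N_q(A)\le x^*$. Likewise at least $\lceil q(B\cap V_e)\rceil$ of the $r$-tours of $\sigma^*(q)$
cross $e$, so $\ell(N_q(B))\le d_T(\sigma^*(q))$. By Lemma~\ref{lem:lp}(a),
\[
F(x^*)\;\le\;d_T(\tau^*)+\lambda\cdot\Ex_q[d_T(\sigma^*(q))] .
\]
Now take the expectation over $T$ and apply Theorem~\ref{thm:frt}.
\end{proof}

\head{Explicit scenarios.} For a list $q^1,\ldots,q^m$ of demand vectors, define
\[
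\hF(x)\;:=\;\ell(x)+\frac{\lambda}{m}\sum_{i=1}^mH(x,q^i).
\]

\begin{lemma}\label{lem:explicit}
In polynomial time one can find $\hx\in X$ with $\hF(\hx)\le4\hF(x)$ for all $x\in\mathbb{R}_+^E$.
\end{lemma}
\begin{proof}
Minimizing $\hF$ over $\mathbb{R}_+^E$ is a single LP, whose variables are $x$ and one pair $(y,z)$
for each scenario. Let $\widetilde x$ be a minimizer, and set
$\hx_e=\min\{n,\lfloor4\widetilde x_e\rfloor\}$. By Lemma~\ref{lem:lp}(b), each $q^i$ has a split
with $N_{q^i}(A)\le4\widetilde x$ and $\ell(N_{q^i}(B))\le4H(\widetilde x,q^i)$. Since
$N_{q^i}(A)\in X$, we even have $N_{q^i}(A)\le\hx$. Hence $H(\hx,q^i)\le4H(\widetilde x,q^i)$ by
Lemma~\ref{lem:lp}(a). Together with $\ell(\hx)\le4\ell(\widetilde x)$ this proves the lemma.
\end{proof}

\section{Algorithm for General Distributions}\label{sec:general}
We first show that capacities computed from samples are good for $\D$ itself. Then we state the full
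algorithm and derive Theorem~\ref{thm:main}.

\subsection{From Samples to the Distribution}
Fix $T$, and let $q^1,\ldots,q^m$ be independent samples from $\D$, where
$m:=\lceil2\lambda^2\ln(\lambda|X|)\rceil$. Since $3\le|X|\le(n+1)^{2n}$, we have
$2\lambda\le m\le\mathrm{poly}(n,\lambda)$. We use Hoeffding's inequality~\cite{H63}: for $a,b>0$, a
sum of $t$ independent random variables with values in $[0,b]$ exceeds its mean by $ab$ or more with
probability at most $\exp(-2a^2/t)$.

\begin{lemma}\label{lem:sample}
The vector $\hx$ of Lemma~\ref{lem:explicit} satisfies $\Ex[F(\hx)]\le9F(x^*)$, where the expectation
is over the samples.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:lp}(c), the \emph{saving} $s(x,q):=H(0,q)-H(x,q)$ lies in $[0,\ell(x)]$. Let
$\mu(x)$ be its mean under $\D$, and $\hmu(x)$ its average over the samples. For every $x$,
\begin{equation}\label{eq:diff}
F(x)\;=\;\hF(x)+\big(F(0)-\hF(0)\big)+\lambda\big(\hmu(x)-\mu(x)\big).
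\end{equation}
Let $\mathcal{B}$ be the event that $\lambda(\hmu(x)-\mu(x))>\ell(x)$ for some $x\in X$. Such an $x$
has $\ell(x)>0$, and
\[
\sum_{i=2}^m\big(s(x,q^i)-\mu(x)\big)\;>\;\Big(\frac m\lambda-1\Big)\ell(x)
\;\ge\;\frac{m}{2\lambda}\,\ell(x).
\]
For a fixed $x$ this inequality does not involve $q^1$, and by Hoeffding it holds with probability at
most $\exp(-m/(2\lambda^2))\le1/(\lambda|X|)$. A union bound gives
$\Pr[\mathcal{B}\mid q^1]\le1/\lambda$. By symmetry, $\Pr[\mathcal{B}\mid q^i]\le1/\lambda$ for
every $i$.

Since $0\le s(x,q)\le H(0,q)$ and $\hx\in X$, we always have
\[
\lambda\big(\hmu(\hx)-\mu(\hx)\big)\;\le\;
\ell(\hx)+\frac\lambda m\sum_{i=1}^m\mathbf{1}_{\mathcal{B}}\cdot H(0,q^i).
\]
The first term on the right is at most $\hF(\hx)$. Conditioning the $i$th summand on $q^i$ shows that
the second term has expectation at most $\Ex_q[H(0,q)]$. Substituting into~\eqref{eq:diff} and using
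$\Ex[\hF(0)]=F(0)$, we get
\[
\Ex[F(\hx)]\;\le\;2\,\Ex[\hF(\hx)]+\Ex_q[H(0,q)].
\]
Finally, $\Ex[\hF(\hx)]\le4\,\Ex[\hF(x^*)]=4F(x^*)$ by Lemma~\ref{lem:explicit}, and
$\Ex_q[H(0,q)]\le\ell(x^*)+\Ex_q[H(x^*,q)]\le F(x^*)$ by Lemma~\ref{lem:lp}(c).
\end{proof}

\subsection{Specifying the Fixed Tour and the Recourse Actions}
Both stages use the following result, which is proved in Section~\ref{sec:tours}. Set
$k:=\lceil8(2+\ln(n\lambda))\rceil$.

\begin{theorem}\label{thm:tours}
Given $T$ and $x\in\mathbb{Z}_+^E$, one can sample in polynomial time a collection $\tours(x)$ of
$r$-tours in $(V,d)$, of total length at most $8k\cdot\ell(x)$, with the following property. Let $q$
and $A\subseteq S_q$ satisfy $N_q(A)\le x$ and be independent of the random choices. Then a
polynomial-time algorithm serves $A$ using $\tours(x)$ together with \emph{extra} $r$-tours of
expected total length at most $\ell(x)/\lambda$.
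\end{theorem}

\begin{algorithm}[ht]
\caption{Algorithm for \svrp}\label{alg:main}
\begin{algorithmic}[1]
\STATE Sample the tree $T$ of Theorem~\ref{thm:frt}.
\STATE Draw $m$ samples from $\D$ and compute $\hx$ by Lemma~\ref{lem:explicit}.
\STATE {\bf Output} the fixed tour $\tau=\tours(4\hx)$.
\STATE When $q$ is revealed, apply Lemma~\ref{lem:lp}(b) to $\hx$ and $q$ to get a split $(A,B)$.
\STATE Sample $\tau'=\tours(N_q(B))$. Apply Theorem~\ref{thm:tours} to serve $A$ with $\tau$ and $B$
with $\tau'$.
\STATE {\bf Output} as recourse tour $\tau'$ together with the extra $r$-tours for $A$ and for $B$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Algorithm~\ref{alg:main} runs in polynomial time and always serves all demands. Condition on $T$,
$\hx$ and $q$. This determines the split, which has $N_q(A)\le4\hx$ and is independent of the random
choices made by $\tours$. So Theorem~\ref{thm:tours} applies to both parts. The fixed tour and the
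extra $r$-tours for $A$ cost in expectation at most
\[
8k\cdot\ell(4\hx)+\lambda\cdot\ell(4\hx)/\lambda\;=\;4(8k+1)\cdot\ell(\hx).
\]
Serving $B$ costs in expectation at most
\[
\lambda\,(8k+1)\cdot\ell(N_q(B))\;\le\;4(8k+1)\cdot\lambda H(\hx,q).
\]
Adding the two bounds and averaging over $q$ gives $4(8k+1)\cdot F(\hx)$. By Lemmas~\ref{lem:sample}
and~\ref{lem:relax}, the expected cost is therefore at most
\[
36(8k+1)\cdot\Ex_T[F(x^*)]\;=\;O(\log n\cdot\log(n\lambda))\cdot\OPT.\qedhere
\]
\end{proof}

If the metric is given by a tree, of any depth, the embedding is unnecessary (zero-length edges make
the points of $V$ leaves) and the ratio is $O(\log(n\lambda))$.

\section{Algorithm for Turning Capacities into Tours}\label{sec:tours}
It remains to prove Theorem~\ref{thm:tours}. The difficulty is that a single collection of tours must
work for many different demands.

\smallskip\noindent{\em Example:} Join $r$ to a node by an edge of capacity $2$, and join this node
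to three customers by edges of capacity $1$. Unit demands at any two customers respect the
capacities. But if two $r$-tours visit each customer exactly once in total, then some two customers
lie only on the same $r$-tour, and they cannot both be served. So some overhead is unavoidable.

\head{Related Work.} In the coloring below, each single color spreads down the tree as in the group
Steiner rounding of Garg, Konjevod and Ravi~\cite{GKR00}. The colors are coupled so that they
partition the customers. Bounding the load seen by a customer through least common ancestors follows
Konjevod, Ravi and Srinivasan~\cite{KRS02} and~\cite[Lemma~4.1]{GNS12}. The latter bound is
proportional to the depth of the tree, which a harmonic sum replaces here. Lemma~\ref{lem:match} is a
special case of the assignment rounding of Lenstra, Shmoys and Tardos~\cite{LST90}, and its proof is
that of Shmoys and Tardos~\cite{ST93}. It lets the same $2k$ repetitions absorb both the excess load
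and the failure probability, which is how a logarithmic factor is saved.

\subsection{Random Coloring}
\begin{algorithm}[ht]
\caption{One random coloring for capacities $x\in\mathbb{Z}_+^E$}\label{alg:color}
\begin{algorithmic}[1]
\FOR{each edge $e$, from the root downwards}
\STATE Let $C$ be the palette of the parent edge of $e$, or $C=\{1,\ldots,n\}$ if $e$ is incident to
$r$.
\STATE Let the \emph{palette} $C_e$ be a uniformly random subset of $C$ of size $\min\{x_e,|C|\}$.
\ENDFOR
\STATE Give each customer a uniformly random color from the palette of its leaf edge. If this palette
is empty, leave the customer uncolored.
\end{algorithmic}
\end{algorithm}

The customers of one color form a \emph{class}. The edges whose palettes contain this color form a
subtree that connects the class to $r$. Walking around the subtree and shortcutting gives an $r$-tour
through the class, and since $d\le d_T$ it is at most twice as long as the subtree. Edge $e$ lies in
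$|C_e|\le x_e$ of these subtrees, so the $r$-tours of all classes have total length at most
$2\ell(x)$.

To sample $\tours(x)$, run Algorithm~\ref{alg:color} independently $2k$ times and take \emph{two}
copies of the $r$-tour of every class.\footnote{Each random choice can be made by taking the first
available colors in its own random ordering of $\{1,\ldots,n\}$. These orderings do not depend on
$x$. Hence all coins of Algorithm~\ref{alg:main} can be tossed in the first stage, after which the
recourse action is a deterministic function of $q$.} The total length is at most $8k\cdot\ell(x)$, as
claimed. Classes from different runs are regarded as distinct.

Now fix $q$ and $A\subseteq S_q$ with $N_q(A)\le x$. The \emph{load} of a class $P$ is $q(A\cap P)$.

\begin{lemma}\label{lem:load}
In Algorithm~\ref{alg:color} every $v\in A$ receives a color, and the expected load of its class is
at most $2+\ln n$.
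\end{lemma}
\begin{proof}
The size of $C_e$ is not random. It equals either $n$ or $x_f$ for some edge $f$ at or above $e$. We
have $n\ge q(A\cap V_e)$ and $x_f\ge q(A\cap V_f)\ge q(A\cap V_e)$, so
\begin{equation}\label{eq:palette}
|C_e|\;\ge\;\lceil q(A\cap V_e)\rceil\qquad\forall e\in E.
\end{equation}
Demands in $A$ are positive, so every customer in $A$ is colored.

For $u\in A\setminus\{v\}$, let $e(u)$ be the lowest edge that has both $u$ and $v$ below it. The
paths from $e(u)$ down to $u$ and to $v$ share no edge. So given $C_{e(u)}$, the colors of $u$ and
$v$ are independent, and by symmetry each is uniform on $C_{e(u)}$. They therefore agree with
probability $1/|C_{e(u)}|$.

List $A\setminus\{v\}$ as $u_1,u_2,\ldots$ in the order in which the edges $e(u_j)$ appear on the
path from $v$ up to $r$, breaking ties arbitrarily. Put $t_0=0$ and
$t_j=q_{u_1}+\cdots+q_{u_j}\le n$. All of $u_1,\ldots,u_j$ lie below $e(u_j)$, so
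$|C_{e(u_j)}|\ge\max\{1,t_j\}$ by~\eqref{eq:palette}. The expected load of the class of $v$ is thus
\[
q_v+\sum_j\frac{q_{u_j}}{|C_{e(u_j)}|}
\;\le\;1+\sum_j\frac{t_j-t_{j-1}}{\max\{1,t_j\}}
\;\le\;1+\int_0^n\frac{dt}{\max\{1,t\}}\;=\;2+\ln n.\qedhere
\]
\end{proof}

\subsection{Assigning Demands to Tours}
Call a class \emph{light} if its load is at most $k$. Each $v\in A$ lies in exactly $2k$ classes, one
per run. Let $A'$ be the set of customers in $A$ that lie in at least $k$ light classes.

\begin{lemma}\label{lem:match}
The collection $\tours(x)$ can serve all of $A'$, and an assignment can be found in polynomial time.
\end{lemma}
\begin{proof}
For each light class $P$, sort $A'\cap P$ by non-increasing demand and cut this list into consecutive
\emph{blocks} of $k$ customers; the last block may be shorter. Every customer of $A'$ lies in at
least $k$ blocks, and every block has at most $k$ customers. So any $j$ customers of $A'$ together
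meet at least $j$ blocks. By Hall's theorem, each customer of $A'$ can be matched to a block
containing it, with no block used twice. Such a matching can be computed in polynomial time.

Consider a light class $P$. The customer matched to its first block, if there is one, is served by
one copy of the $r$-tour of $P$. A customer matched to a later block has demand at most $1/k$ times
the total demand of the preceding block. These customers therefore have total demand at most
$q(A'\cap P)/k\le1$, and the other copy serves them all.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tours}]
Serve $A'$ by Lemma~\ref{lem:match}, and serve each $v\in A\setminus A'$ by its own extra $r$-tour
$r,v,r$. Every edge $e$ above such a $v$ has $x_e\ge\lceil q_v\rceil=1$, so this $r$-tour has length
at most $2d_T(r,v)\le2\ell(x)$.

Fix $v\in A$. By Lemma~\ref{lem:load} and Markov's inequality, in each run the class of $v$ fails to
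be light with probability at most $(2+\ln n)/k\le\frac18$. If $v\notin A'$, this happens in at least
$k$ of the $2k$ independent runs. Hence
\[
\Pr[v\notin A']\;\le\;\binom{2k}{k}\,8^{-k}\;\le\;2^{-k}\;\le\;\frac1{2n\lambda}.
\]
Summing over $v\in A$, the extra $r$-tours have expected total length at most $\ell(x)/\lambda$.
\end{proof}

\end{document}
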